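# Spherical Boltzmann Machine Ensembles for Arbitrary Data and Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averaging a Boltzmann machine over a tempered posterior requires negative moments of a spin-glass partition function. For spherical machines in dimension $N$, these moments are known when the number $K$ of data points is bounded, and have been argued to keep their form for larger data sets of low effective dimension. We give one closed formula for the log marginal likelihood that holds for every data set, sample size and temperature. At fixed hyperparameters, we prove that its error is $O(K\ln N+\sqrt{KN})$, uniformly in the data, whereas its natural scale is $KN$. For $K\propto N$ and any bounded data spectrum, we obtain the posterior mean and the posterior predictive, and show that the phase transitions found at bounded $K$ disappear.

***Introduction.*** A Boltzmann machine trained at temperature $T>0$ is a probability distribution over coupling matrices. Tulinski *et al.* [1] observed that the normalization of this distribution is a moment of order $n=-K/T$ of a partition function. For spherical machines and bounded $K$, they computed it with replicas and found a cascade of condensation transitions and a freezing transition. They also argued, through an Ansatz, that their results extend to $K\sim N$ when a few directions dominate the data. A second paper [2] treats the same two classes of data using finite-rank spherical integrals, for which rigorous asymptotics exist [3,4].

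The usual situation in high-dimensional inference is different: $K\propto N$, and the variance is spread over extensively many directions. To our knowledge, only the maximum-a-posteriori (MAP) limit $T\to0$ has been solved there [5,1]. At $T>0$ the integral over eigenvectors has extensive rank, and the general theory gives it only as a variational problem over paths of measures [6,7].

Here we solve the ensemble for all data and all $K$, with a non-asymptotic error bound. Apart from the spherical constraint, our formula has the algebraic form of the planar solution of the Kontsevich–Penner model. That solution was derived formally, for Hermitian matrices, by Chekhov and Makeenko [8] with the method of Brézin and Gross [9]. We select the relevant branch, impose the constraint, and prove that the result describes the ensemble uniformly across regimes. The proof compares an exact and an approximate solution of a Hamilton–Jacobi equation, a strategy familiar from finite-rank inference [10].

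We first state the formula and recover the replica solution from it. We then turn to extensive data, prediction, and data with a few dominant directions. All proofs are in the Supplemental Material (SM).

***Model and marginal likelihood.*** Let $Z(\mathbf J)$ be the uniform average of $e^{\boldsymbol\sigma^\top\mathbf J\boldsymbol\sigma/2}$ over the sphere $|\boldsymbol\sigma|^2=N$. Given data $\boldsymbol\xi^1,\dots,\boldsymbol\xi^K$ and a regularization $\gamma>0$, the ensemble of Ref. [1] is the law on real symmetric matrices

$$P_T(\mathbf J)=\frac1Y\Big[e^{-\frac{N\gamma}4\operatorname{tr}\mathbf J^2}\prod_{k=1}^K\frac{e^{\boldsymbol\xi^{k\top}\mathbf J\boldsymbol\xi^k/2}}{Z(\mathbf J)}\Big]^{1/T}.\tag{1}$$

We write $\mathbb E_T$ for averages over $P_T$, $\langle\cdot\rangle$ for Gibbs averages over $\boldsymbol\sigma$, and $\|\cdot\|$ for the Frobenius norm. Set

$$\boldsymbol\Theta=\frac1{N\gamma}\sum_k\boldsymbol\xi^k\boldsymbol\xi^{k\top},\qquad v=\frac T\gamma,\qquad p=\frac KT=-n .$$

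The matrix $\boldsymbol\Theta$ has unit eigenvectors $\mathbf u_i$ and eigenvalues $\theta_i=\chi_i/\gamma$, where the $\chi_i$ are the Gram eigenvalues of Ref. [1], completed by zeros. Let $\mathbf W$ have density $\propto e^{-N\operatorname{tr}\mathbf W^2/4}$. Completing the square gives, up to a Gaussian normalization independent of the data,

$$\ln Y=\frac{N\|\boldsymbol\Theta\|^2}{4v}+U,\qquad U(\boldsymbol\Theta,p)=\ln\mathbb E\,Z(\boldsymbol\Theta+\sqrt v\,\mathbf W)^{-p}.\tag{2}$$

The solution has two order parameters, $\omega\in\mathbb R$ and $s>0$. Define

$$R(\theta)=\sqrt{(\theta-\omega)^2+4s},\qquad q(\theta)=\frac{\theta-\omega+R}{2},\qquad w(\theta)=\frac qR\in(0,1),\tag{3}$$

so that $\theta=\omega+q-s/q$ and $R=q+s/q$. A subscript $i$ denotes evaluation at $\theta_i$. With $d=\sum_iw_i$ and $g=N^{-1}\sum_iR_i^{-1}$, the order parameters are fixed by

$$Ns=v(p+d),\qquad \sum_iq_i=v(p+gd).\tag{4}$$

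These equations have exactly one solution (SM Sec. B). At this solution, let

$$\begin{aligned}\mathcal F={}&-\frac N{4v}\sum_iq_i^2-\frac p2\sum_i\ln\frac{q_i}s-\frac{Np}2(\omega-1)\\&-\frac14\sum_{i,j}\ln\Big(1+\frac{q_iq_j}s\Big)+\frac{Nv}4g^2d+B(d),\end{aligned}\tag{5}$$

where $B(y)=\frac14\big[\frac{y^2}2-py+p^2\ln(1+\frac yp)\big]$.

Our main result is the following (SM Secs. A–D). *There is an absolute constant $A$ such that, for all $N\ge2$, all $p,v>0$ and every real symmetric $\boldsymbol\Theta$,*

$$|U-\mathcal F|\le\mathcal E:=A\,p\ln N+2v^{1/4}\sqrt{Np}.\tag{6}$$

The bound does not depend on the data. At fixed $\gamma,T$ it is $o(NK)$ for every growth rate of $K$, including on the transition lines.

The parameter $d$ counts the effective number of learned modes. As $T\to0$, Eqs. (4) become $s=K/(N\gamma)$ and $\sum_iq_i=Ns$, which is the MAP solution with couplings $\boldsymbol\Theta-q(\boldsymbol\Theta)$. At $T>0$ one has $s=(K+Td)/(N\gamma)$, so the sample size is renormalized from $K$ to $K+Td$.

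***Posterior mean and generated data.*** Introduce the shrinkage function

$$h(\theta)=q(\theta)\Big[1-\frac vN\sum_j\frac{w_j}{s+q(\theta)\,q_j}\Big].\tag{7}$$

Under the same hypotheses as Eq. (6), we prove in SM Sec. D that

$$\big\|\mathbb E_T\mathbf J-\boldsymbol\Theta+h(\boldsymbol\Theta)\big\|^2\le\frac{4v\mathcal E}N,\qquad \mathbb E_T\langle\boldsymbol\sigma\boldsymbol\sigma^\top\rangle=\frac N{vp}\big(\boldsymbol\Theta-\mathbb E_T\mathbf J\big).\tag{8}$$

The magnetization $m_k^2=N^{-1}\mathbb E_T\langle(\boldsymbol\sigma\cdot\mathbf u_k)^2\rangle$ of generated data therefore equals $h_k/(vp)$, up to an error $2p^{-1}\sqrt{\mathcal E/(vN)}$. We will also need $\ell=-N^{-1}\partial_p\mathcal F$, which is

$$\ell=\frac{\omega+vg-1}2+\frac1{2N}\sum_i\ln\frac{q_i}s-\frac{vg^2}4+\frac{d-p\ln(1+d/p)}{2N}.\tag{9}$$

***Bounded sample size and the replica solution.*** Fix $K,\gamma,T$ and $\chi_1,\dots,\chi_K>0$, and let $N\to\infty$. Then $\omega$ tends to $\omega_*=\max(\sqrt v,\omega_0)$, where $\omega_0\ge1$ is the root of $\sum_k(\theta_k-\omega)_+=vp(1-1/\omega)$. Moreover (SM Sec. E),

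$$m_k^2\to\frac{\chi_k}K\Big(1-\frac{\gamma\omega_*}{\chi_k}\Big)_+\Big(1-\frac T{\omega_*\chi_k}\Big),\qquad \ell\to\frac12\Big(\omega_*+\frac v{\omega_*}-1-\ln\omega_*-\frac v{2\omega_*^2}\Big).\tag{10}$$

This is the saddle point of Ref. [1], whose transverse overlap is $\nu_0=1/\omega_*$. The positive part produces the cascade. When $\omega_*=\sqrt v$, the limit of $\ell$ does not depend on $p$, so the limit of $U/N$ is affine in the replica number. This is the freezing transition.

Equation (10) also fixes a normalization in the frozen phase. Dividing the frozen saddle point by the critical replica number $n_c$ rather than by $n$, as suggested in SM Sec. B of Ref. [1], would overestimate $m_k^2$ by the factor $n/n_c$.

***Extensive data and the absence of transitions.*** Now let $K/N\to\alpha\in(0,\infty)$ at fixed $\gamma,T$. Assume that $\max_i\chi_i$ stays bounded and that the empirical law of $\chi_1,\dots,\chi_N$ converges to some $\rho$. No other assumption is made on the data. We prove in SM Sec. F that:

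(i) $U/N^2$ converges to the value of $\mathcal F/N^2$ obtained by replacing $p/N$ with $\alpha/T$ and spectral averages with integrals over $\rho$. The limit is real analytic in $(\gamma,T)\in(0,\infty)^2$.

(ii) The posterior mean is determined in Frobenius norm, without any normalization by $N$:

$$\big\|\mathbb E_T\mathbf J-\boldsymbol\Theta+h(\boldsymbol\Theta)\big\|=O(N^{-1/12}).\tag{11}$$

By (i), none of the transition lines of the bounded-$K$ phase diagram survives. By (ii) and Eq. (8), the covariance of generated data stays bounded, so no mode condenses. Statement (ii) resolves each mode separately, including isolated outliers.

The rounding of the freezing transition is explicit for whitened data, $\boldsymbol\Theta\propto\mathbf I$. All $w_i$ then equal one number $w$, and with $\kappa=p/N$, Eqs. (4) reduce to

$$v=\frac{w\,(\kappa+w^2)^2}{\kappa^2(1-w)(\kappa+w)}.$$

The solution is analytic for every $\kappa>0$. Only as $\kappa\to0$ does it split into $w\simeq\kappa v/(1-v)$ for $v<1$ and $w^2\simeq\kappa(\sqrt v-1)$ for $v>1$.

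***Optimal ensemble of models.*** The posterior predictive $\mathrm{PP}_T$ of $m$ test points is the $P_T$-average of their joint density, taken relative to the uniform measure. With $\mathbf S=N^{-1}\sum_{l\le m}\boldsymbol\xi'^l\boldsymbol\xi'^{l\top}$, a Gaussian shift gives

$$\ln\mathrm{PP}_T=\frac N2\operatorname{tr}\boldsymbol\Theta\mathbf S+\frac{Nv}4\|\mathbf S\|^2+U(\boldsymbol\Theta+v\mathbf S,p+m)-U(\boldsymbol\Theta,p).\tag{12}$$

For arbitrary data, Eq. (6) evaluates this with error $o(Nm)$ whenever $K\ln N=o(Nm)$.

This condition excludes a single test point when $K\propto N$, where a finer estimate is needed. Under the hypotheses of (i) and (ii), uniformly over test points $\boldsymbol\xi'=\sqrt N\,\mathbf e$ with $|\mathbf e|=1$, we show in SM Sec. F that

$$\frac1N\ln\mathrm{PP}_T(\boldsymbol\xi')=\frac{\mathbf e^\top\boldsymbol\Theta\mathbf e}2+\frac v4-\frac1{2v}\int_0^v\mathbf e^\top h(\boldsymbol\Theta+t\,\mathbf e\mathbf e^\top)\,\mathbf e\;\mathrm dt-\ell+o(1).\tag{13}$$

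Here $h$ and $\ell$ are those of the training set. The test cross entropy of Ref. [1] is minus the average of Eq. (13) over test points. The search for the optimal temperature thus requires only the solution of Eqs. (4), and no sampling of $P_T$.

***Nearly finite-dimensional data.*** Equations (6) and (8) allow eigenvalues $\chi_k$ of order $K$. Let $K\propto N$, fix any $\gamma,T>0$, and take any data on the sphere. Then (SM Sec. E)

$$\max_k\big|m_k^2-\chi_k/K\big|\to0.\tag{14}$$

Reference [1] predicted this for the dominant modes of data lying in a thin slab, under restrictions on $\gamma$ and $T$. For $K\propto N$, neither the slab nor the restrictions are needed.

***Perspectives.*** Two scalar equations describe spherical ensembles from one data point to arbitrarily many. We have not optimized the error exponents, and Eqs. (11) and (13) are proved only for bounded spectra. The method relies on rotational invariance and on the Gaussian prior, so binary machines and sparse priors remain outside its scope.

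# Supplemental Material

Throughout, $A$ and $a$ denote positive constants that may change from line to line. They are absolute in Secs. A–D.

## A. Gaussian approximation of the partition function

Following Berlin and Kac [11], define

$$\psi(\mathbf J)=\min_{\lambda>\lambda_{\max}(\mathbf J)}\Big\{\frac N2(\lambda-1)-\frac12\ln\det(\lambda-\mathbf J)\Big\}=\max_{\mathbf C>0,\ \operatorname{tr}\mathbf C=N}\frac{\operatorname{tr}\mathbf J\mathbf C+\ln\det\mathbf C}2.\tag{A1}$$

The optimizers satisfy $\mathbf C=(\lambda-\mathbf J)^{-1}$. Let $c_1\ge\dots\ge c_N$ be the eigenvalues of $\mathbf C$, and note that $\sqrt N\le\|\mathbf C\|\le N$. The function $\psi$ is smooth, convex and Lipschitz, with $\nabla\psi=\mathbf C/2$.

Let $f$ be the density of $|\mathbf z|^2$ for $\mathbf z\sim\mathcal N(0,\mathbf C)$. Conditioned on $|\mathbf z|^2=N$, the vector $\mathbf z$ has the Gibbs law. Polar coordinates give $Z=e^\psi f(N)/f_0(N)$, where $f_0$ is the $\chi^2_N$ density and $f_0(N)\asymp N^{-1/2}$. We claim that

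$$a/\|\mathbf C\|\le f(N)\le1/2.\tag{A2}$$

*Upper bound.* The function $f(y)/y^{N/2-1}$ is decreasing. Hence $1\ge f(N)\int_0^N(y/N)^{N/2-1}\mathrm dy=2f(N)$.

*Lower bound.* Write $|\mathbf z|^2=z_1^2+Q$ in the eigenbasis of $\mathbf C$. The variable $Q$ has mean $N-c_1$ and standard deviation $\varsigma\le\sqrt2\|\mathbf C\|$. The density of $z_1^2$ is at least $a_M/c_1$ on $(0,Mc_1]$. It therefore suffices to find an absolute $M$ such that

$$\mathbb P(N-Mc_1\le Q<N)\ge a\,c_1/\|\mathbf C\|.$$

By the Berry–Esseen theorem, the distribution function of $Q$ is within $A_0c_1/\varsigma$ of the Gaussian one with the same mean and variance. Put $M_0=5(2A_0+1)$.

- If $\varsigma\ge M_0c_1$, the interval $[N-M_0c_1,N)$ lies within one standard deviation of the mean. Its Gaussian probability is at least $M_0c_1/(5\varsigma)$, so its true probability is at least $c_1/\varsigma$.
- If $\varsigma<M_0c_1$, Cantelli's inequality gives $\mathbb P(Q<N)\ge1/(1+M_0^2)$. Chebyshev's inequality gives $\mathbb P(Q<N-Mc_1)\le M_0^2/(M-1)^2$, which is less than half of this for large $M$.

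This proves Eq. (A2). Consequently, for every $\mathbf J$,

$$|\ln Z(\mathbf J)-\psi(\mathbf J)|\le A\ln N.\tag{A3}$$

## B. Solution of the saddle-point equations

We use the elementary relations

$$\partial_\theta q=w,\quad\partial_sq=\frac1R,\quad\partial_\theta w=\frac{2s}{R^3},\quad\partial_sw=\frac{\omega-\theta}{R^3},\quad w=\frac{q^2}{q^2+s},\quad qw=q-\frac sR .$$

**Existence and uniqueness.** Since $s/q=q+\omega-\theta$ increases with $s$, the ratio $w/s=1/(s+s^2/q^2)$ decreases with $s$. For each $\omega$, the first of Eqs. (4) thus has a unique root $s(\omega)$, which lies between $vp/N$ and $v(p+N)/N$. The same monotonicity gives $\partial_sw<w/s$, so at this root

$$\beta_1:=1-\frac vN\sum_i\frac{\omega-\theta_i}{R_i^3}>\frac p{p+d}.\tag{B1}$$

Put $\beta_2=\frac{2v}N\sum_iR_i^{-3}$ and $\mu=\omega+vg$. Differentiating along $s(\omega)$ yields

$$\beta_1s'=-s\beta_2,\qquad\mu'=\beta_1+\frac{s\beta_2^2}{\beta_1}>0,\qquad\Big(\sum_iq_i-vgd\Big)'=-d\,\mu'<0.$$

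The quantity $\sum_iq_i-vgd$ tends to $+\infty$ as $\omega\to-\infty$ and to $0$ as $\omega\to+\infty$. It therefore equals $vp$ exactly once. The solution is nondegenerate, hence real analytic in $(\theta_1,\dots,\theta_N,p,v)$.

**Uniform bounds.** Inserting $q=qw+s/R$ in Eqs. (4) gives

$$\sum_iq_iw_i=vp(1-g).\tag{B2}$$

Thus $g<1$ and $vp\le\sum_iq_i\le Ns$. Since $\sqrt w\le q/\sqrt s$, we also have $\sum_iw_i^{3/2}\le vp/\sqrt s$. Hölder's inequality and $s\ge vd/N$ then give $d^3\le Nv^2p^2/s\le N^2vp^2/d$, that is,

$$d\le v^{1/4}\sqrt{Np}.\tag{B3}$$

Finally, let $b(\theta,\theta')=s\,ww'/(s+qq')^2\le ww'/s$. Equation (7) and $vd<Ns$ imply

$$h>0,\qquad0\le q-h\le v,\qquad h'(\theta)=w-\frac vN\sum_jb(\theta,\theta_j)\in(0,w).\tag{B4}$$

**Loop equation.** For all $\theta$,

$$h(\theta)\big[h(\theta)+\mu-\theta\big]-\frac vN\sum_j\frac{h(\theta)-h_j}{\theta-\theta_j}=\frac{vp}N.\tag{B5}$$

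To prove this, regard $\theta=\omega+q-s/q$ and $h$ as rational functions of a complex variable $q$. The involution $q\mapsto-s/q$ preserves $\theta$ and sends $h$ to

$$\bar h=-\frac sq+\frac vN\sum_j\frac{w_j}{q-q_j}.$$

The partial fraction expansion

$$\frac1{\theta-\theta_j}=\frac{w_j}{q-q_j}+\frac1{R_j}-\frac{q\,w_j}{s+qq_j}$$

gives $h+\bar h=\theta-\mu+\frac vN\sum_j(\theta-\theta_j)^{-1}$.

The product $h\bar h$ is invariant under the involution, so it is a rational function of $\theta$. Its only poles are the $\theta_j$, with residues read off from the preceding identity. At infinity it tends to $-s+vd/N=-vp/N$. Hence

$$h\bar h=-\frac{vp}N+\frac vN\sum_j\frac{h_j}{\theta-\theta_j}.$$

Eliminating $\bar h$ proves Eq. (B5).

## C. Derivatives and Hessian of the free energy

**First derivatives.** Take $\mu,x,s$ as independent variables, and set $\omega=\mu-x$, $\bar g=x/v$ and $\bar d=Ns/v-p$. The symbols $g$ and $d$ still denote the sums defined below Eq. (3). Consider

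$$\begin{aligned}\mathcal G={}&-\frac N{4v}\sum_iq_i^2+\frac{N\bar g}2\sum_iq_i-\frac p2\sum_i\ln\frac{q_i}s-\frac14\sum_{i,j}\ln\Big(1+\frac{q_iq_j}s\Big)\\&-\frac{Nv}4\bar g^2\bar d+B(\bar d)-\frac{Np}2(\mu-1).\end{aligned}$$

At the solution of Eqs. (4), with $x=vg$, we have $\bar g=g$, $\bar d=d$ and $\mathcal G=\mathcal F$. Direct computation gives

$$\frac{qq'}{s+qq'}\Big(\frac1R+\frac1{R'}\Big)=\frac w{R'}+\frac{w'}R,\qquad\partial_s\ln\Big(1+\frac{qq'}s\Big)=\frac1{RR'}-\frac{ww'}s,$$

as well as $\partial_s\ln(q/s)=-w/s$ and $B'(y)=y^2/[4(p+y)]$. Summing the first identity over pairs of modes shows that $\sum_ih_i=\sum_iq_i-vgd$. With $\partial_i=\partial/\partial\theta_i$, these identities yield

$$\begin{aligned}\partial_i\mathcal G&=-\frac N{2v}h_i+\frac N2(\bar g-g)w_i+\frac{\bar d-d}{2R_i},\\\partial_x\mathcal G&=\sum_i\partial_i\mathcal G+\frac N{2v}\sum_iq_i-\frac N2\bar g\bar d=-\frac N2(\bar g-g)(\bar d-d),\\\partial_s\mathcal G&=\frac{(\bar d-d)^2}{4s}-\frac{N^2}4(\bar g-g)^2,\\\partial_\mu\mathcal G&=-\sum_i\partial_i\mathcal G-\frac{Np}2 .\end{aligned}\tag{C1}$$

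At the solution, $\sum_ih_i=vp$, so $\mathcal G$ is stationary in $\mu,x,s$. First derivatives of $\mathcal F$ are therefore partial derivatives of $\mathcal G$. This gives Eq. (9) and

$$\nabla\mathcal F=-\frac N{2v}h(\boldsymbol\Theta).\tag{C2}$$

Now multiply $(\theta_i,\mu,x)$ by $\lambda$ and $(s,v)$ by $\lambda^2$. The function $\mathcal G+\frac{Np}2(\mu-1)$ increases by $\frac{Np}2\ln\lambda$. Euler's relation, followed by Eq. (B5) summed over $\theta=\theta_i$, gives

$$\partial_v\mathcal F=\frac N{4v^2}\Big[vp-\sum_i(\mu-\theta_i)h_i\Big]=\frac N{4v^2}\sum_ih_i^2-\frac1{4v}\sum_{i,j}D_{ij}.\tag{C3}$$

Here $D_{ij}=(h_i-h_j)/(\theta_i-\theta_j)$, read as $h'(\theta_i)$ when $\theta_i=\theta_j$. By Eq. (B4), $0<D_{ij}<1$.

**Second derivatives.** By Eq. (C1), $\partial_x\mathcal G$ and $\partial_s\mathcal G$ vanish to second order at the solution. Variations of $x$ and $s$ thus do not contribute to the Hessian. Write $M_{ij}=\partial_i\partial_j\mathcal G$ and $b_{ij}=b(\theta_i,\theta_j)$.

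For $i\ne j$, only the double sum in $\mathcal G$ contributes, and $M_{ij}=-b_{ij}/2$. Differentiating the second line of Eq. (C1) gives $\sum_jM_{ij}=-\frac N{2v}w_i$. Stationarity in $\mu$ then forces

$$\delta\mu=\frac1d\sum_iw_i\,\delta\theta_i.\tag{C4}$$

With $y_i=\delta\theta_i-\delta\mu$, the second variation of $\mathcal F$ is

$$\sum_{i,j}M_{ij}y_iy_j=-\frac14\sum_{i,j}\Big[\frac{Nw_iw_j}{vd}-b_{ij}\Big](\delta\theta_i-\delta\theta_j)^2.\tag{C5}$$

Since $b_{ij}\le Nw_iw_j/[v(p+d)]$, each bracket lies between $0$ and $Nw_iw_j/(vd)$.

A symmetric $C^2$ function of the eigenvalues is a $C^2$ function of the matrix [12]. In the eigenbasis, its Hessian consists of the block $\partial_i\partial_j\mathcal F$ and, for each $i<j$, the eigenvalue $(\partial_i\mathcal F-\partial_j\mathcal F)/(\theta_i-\theta_j)=-\frac N{2v}D_{ij}$. We conclude that

$$-\frac N{2v}\le\nabla^2\mathcal F\le0.\tag{C6}$$

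## D. Comparison with the exact marginal likelihood

Let $U_\psi$ be defined as $U$, with $Z$ replaced by $e^\psi$. By Eq. (A3), $|U-U_\psi|\le Ap\ln N$. The function $e^{U_\psi}$ solves the heat equation $\partial_ve^{U_\psi}=N^{-1}\Delta e^{U_\psi}$ on symmetric matrices. We show that $e^{\mathcal F}$ nearly solves it, with the same initial condition.

**Residual.** Set $r=N^{-1}(\Delta\mathcal F+\|\nabla\mathcal F\|^2)-\partial_v\mathcal F$, and let

$$S=\sum_ih'(\theta_i)=d-\frac vN\sum_{i,j}b_{ij}\in(0,d).$$

We have $\Delta\mathcal F=\sum_i\partial_i^2\mathcal F-\frac N{2v}\sum_{i<j}D_{ij}$. Equations (C2) and (C3) then leave only diagonal terms, $r=N^{-1}\sum_i\partial_i^2\mathcal F+S/(4v)$. Taking the trace in Eq. (C5) gives

$$r=-\frac S{4v}+\frac1{2v}\sum_i\Big[\frac{w_i^2}d-\frac vNb_{ii}\Big].\tag{D1}$$

The last sum lies between $0$ and $\max_iw_i\le\min(1,d)$. By Eq. (B3),

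$$|r|\le\frac d{2v}\le\frac12v^{-3/4}\sqrt{Np}.\tag{D2}$$

**Initial condition.** Let $v\to0$ at fixed $N,p$. All limits in this paragraph are uniform in $\boldsymbol\Theta$. By Sec. B, $d\to0$ and $\sum_iq_i=O(v)$. Put $c_i=q_i/s$. Then

$$\bar c:=\frac1N\sum_ic_i=\frac{p+gd}{p+d}\to1.$$

The double sum in Eq. (5) is at most $N\bar c\sum_iq_i$. Hence $\mathcal F=-p\Psi+o(1)$, where $\Psi=\frac N2(\omega-1)+\frac12\sum_i\ln c_i$.

The matrix $\boldsymbol\Theta'=\boldsymbol\Theta-q(\boldsymbol\Theta)$ has eigenvalues $\omega-1/c_i$. Testing the two forms of Eq. (A1) with $\lambda=\omega$ and $\mathbf C=\operatorname{diag}(c_i/\bar c)$ gives

$$\Psi+\frac N2\Big(1-\frac1{\bar c}-\ln\bar c\Big)\le\psi(\boldsymbol\Theta')\le\Psi.$$

Since $\psi$ is Lipschitz, $\mathcal F+p\psi\to0$. For the same reason, $U_\psi+p\psi\to0$.

**Proof of Eq. (6).** We now display the dependence of $\mathcal F$ and $r$ on $v$. The function $V=e^{U_\psi-\mathcal F}$ satisfies

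$$\partial_vV=\frac1N\Delta V+\frac2N\nabla\mathcal F\cdot\nabla V+rV,$$

and tends uniformly to $1$ as $v\to0$. It is bounded on bounded intervals of $v$, because Eq. (C3) bounds $\partial_v\mathcal F$ uniformly in $\boldsymbol\Theta$ away from $v=0$.

Let $\mathbf W_t$ be the matrix Brownian motion with $\mathbf W_1$ distributed as $\mathbf W$, and solve

$$\mathrm d\mathbf X_t=\frac2N\nabla\mathcal F(\mathbf X_t,v-t)\,\mathrm dt+\mathrm d\mathbf W_t,\qquad\mathbf X_0=\boldsymbol\Theta.$$

The drift is Lipschitz on $[0,v-\epsilon]$ by Eq. (C6). By Itô's formula, $V(\mathbf X_t,v-t)\exp\int_0^tr$ is a bounded martingale on this interval. Letting $\epsilon\to0$, we obtain

$$U_\psi-\mathcal F=\ln\mathbb E\exp\int_0^vr(\mathbf X_t,v-t)\,\mathrm dt.\tag{D3}$$

By Eq. (D2), the integral is at most $2v^{1/4}\sqrt{Np}$ in absolute value. This proves Eq. (6).

**Proof of Eq. (8).** Differentiating Eq. (2) gives

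$$\nabla U=\frac N{2v}(\mathbb E_T\mathbf J-\boldsymbol\Theta),\qquad\nabla^2U=\Big(\frac N{2v}\Big)^2\operatorname{Cov}_T(\mathbf J)-\frac N{2v}.$$

As $\ln Z$ is convex, $-\nabla^2\ln P_T\ge N/(2v)$. The Brascamp–Lieb inequality [13] then gives $\operatorname{Cov}_T(\mathbf J)\le2v/N$. Thus $U$ obeys the bounds (C6), and so does $U_\psi$ by the same argument.

Landau's inequality on the real line states that $\sup|F'|^2\le2\sup|F|\sup|F''|$. Applied to $U-\mathcal F$ along any line, it gives $\|\nabla U-\nabla\mathcal F\|^2\le N\mathcal E/v$, which is the first part of Eq. (8). The second part is the identity $\mathbb E_T\nabla\ln P_T=0$.

## E. Bounded sample size and extensive modes

**Proof of Eq. (10).** Equations (4) and (B3) give $vp/N\le s=O(N^{-1/2})$. Use the subscript $0$ for the $N-K$ null modes. Since $q_0\le N^{-1}\sum_iq_i\le s$, we have $\omega=s/q_0-q_0\ge1-s$.

If $\omega\to\infty$ along a subsequence, then $d$ and $\sum_iq_i$ are $o(Ns)$. The first of Eqs. (4) makes $Ns$ bounded, and the second then fails. So we may assume that $\omega\to\omega_*\in[1,\infty)$.

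It follows that $q_0\sim s/\omega_*$ and $w_0\sim s/\omega_*^2$. Also $g\to1/\omega_*$, since each data mode contributes at most $1/(2N\sqrt s)$ to $g$. The first of Eqs. (4) becomes

$$Ns\Big(\frac1v-\frac1{\omega_*^2}+o(1)\Big)=p+\sum_{k\le K}w_k .$$

Thus $\omega_*\ge\sqrt v$, and $Ns$ is bounded if $\omega_*>\sqrt v$.

In Eq. (B2), the data modes contribute $\sum_k(\theta_k-\omega_*)_++o(1)$. The null modes contribute a nonnegative amount of order $Ns^2$. Therefore $\omega_*\ge\omega_0$, with equality if $\omega_*>\sqrt v$. This identifies $\omega_*=\max(\sqrt v,\omega_0)$.

Only the null modes survive in the sums of Eqs. (7) and (9). This gives the stated limit of $\ell$, and

$$h_k\to(\theta_k-\omega_*)_+\Big(1-\frac v{\omega_*\theta_k}\Big).$$

Equation (8) concludes the proof. The argument allows $p$ to vary along the sequence, so the convergence is locally uniform in $p>0$.

**Proof of Eq. (14).** Here $s$ is bounded and $\sum_i\theta_i=vp$. We have $(\theta-\omega)_+\le q\le(\theta-\omega)_++\sqrt s$. Since $\min_iq_i\le s$, we also have $\omega\ge-s$.

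Suppose that $\omega\ge\epsilon N$ along a subsequence. Only $O(1)$ modes then have $\theta_i\ge\omega/2$, and all the others have $q_i\le2s/\omega$. Hence $\sum_iq_i\le(vp-\omega)_++O(1)<vp$, which contradicts Eqs. (4).

So $\omega=o(N)$, and Eq. (B4) gives $h_k=\theta_k+o(N)$ uniformly in $k$. Equation (8) concludes the proof.

## F. Proportional regime

In this section, constants may depend on $v$, on a bound for the operator norm of $\boldsymbol\Theta$, and on a compact subset of $(0,\infty)$ containing $p/N$.

### Limit of the marginal likelihood

After division by powers of $N$, Eqs. (4), (5), (7) and (9) involve only $p/N$ and averages over the spectrum. The existence and uniqueness proof of Sec. B applies unchanged to any compactly supported spectral law. It yields a nondegenerate solution, analytic in $p/N$, $\gamma$ and $v$.

The finite-$N$ solutions stay in a compact subset of $\{s>0\}$, because $vp\le\sum_iq_i\le Ns\le v(p+N)$. Every limit point solves the limiting equations. Therefore $\mathcal F/N^2$ and $\ell$ converge, and $h$ converges locally uniformly. Since $\mathcal E=O(N\ln N)$, statement (i) follows.

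### Posterior mean of the Gaussian approximation

We first show that $S$ is Lipschitz. Write $q_i=\sqrt s\,e^{\phi_i}$. Then $w_i=1/(1+e^{-2\phi_i})$ and

$$S=d-\frac1{p+d}\sum_{i,j}\frac{w_iw_j}{(1+e^{\phi_i+\phi_j})^2},$$

so that $|\partial S/\partial\phi_i|\le Aw_i$.

Vary the spectrum, and put $y_i=\delta\theta_i-\delta\mu$ and $\zeta=\delta x+\mathrm i\,\delta s/\sqrt s$. Differentiating $x=vg$ and $Ns=v(p+d)$ gives

$$(\beta_1-\mathrm i\sqrt s\,\beta_2)\,\zeta=\frac vN\sum_i\frac{\omega-\theta_i+2\mathrm i\sqrt s}{R_i^3}\,y_i.$$

The numerator on the right has modulus $R_i$, and $R_i^{-2}\le w_i/s$. Equation (B1) thus gives $|\zeta|\le p^{-1}\sum_iw_i|y_i|$. By Eq. (C4) and the Cauchy–Schwarz inequality, $\sum_iw_i|y_i|\le\sqrt N\,|\delta\theta|$.

The relation $\theta_i-\omega=2\sqrt s\sinh\phi_i$ gives $|\delta\phi_i|\le(|y_i|+2|\zeta|)/(2\sqrt s)$. Combining these bounds, we find for every spectrum

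$$|\delta S|\le A\,s^{-1/2}(1+N/p)\sqrt N\,|\delta\theta|.$$

At variance $t\le v$ one has $s\ge tp/N$. The ordered eigenvalues are $1$-Lipschitz in Frobenius norm. For $\|\mathbf X-\mathbf X'\|\le1$, Eqs. (D1) and (D2) therefore imply

$$|r(\mathbf X,t)-r(\mathbf X',t)|\le A\min\big(Nt^{-3/4},\ \sqrt N\,t^{-3/2}+t^{-1}\big).$$

Splitting the integral over $t$ at $N^{-2/3}$ shows that it is $O(N^{5/6})$.

Now drive two copies of the diffusion in Eq. (D3) by the same noise. Their distance cannot increase, because $\mathcal F$ is concave. Hence $U_\psi-\mathcal F$ varies by $O(N^{5/6})$ on any unit ball. Its Hessian is $O(N)$, so a Taylor expansion with step $N^{-1/12}$ gives $\|\nabla U_\psi-\nabla\mathcal F\|=O(N^{11/12})$.

This proves Eq. (11) for the law $P_\psi\propto e^{-N\|\mathbf J-\boldsymbol\Theta\|^2/4v-p\psi(\mathbf J)}$, whose averages we denote by $\mathbb E_\psi$.

### Return to the spherical model

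Let $\boldsymbol\Gamma=\langle\boldsymbol\sigma\boldsymbol\sigma^\top\rangle=2\nabla\ln Z$, and let $\mathbf C$ be as in Sec. A. If $-\nabla^2\ln P\ge\Lambda$, the logarithmic Sobolev and transport inequalities [14] give

$$W_2(P',P)^2\le\Lambda^{-2}\,\mathbb E_{P'}\big\|\nabla\ln(P'/P)\big\|^2,$$

where $W_2$ is the Wasserstein distance. Taking $P=P_T$ and $P'=P_\psi$, we obtain

$$\|\mathbb E_T\mathbf J-\mathbb E_\psi\mathbf J\|^2\le(vp/N)^2\,\mathbb E_\psi\|\boldsymbol\Gamma-\mathbf C\|^2.\tag{F1}$$

*A pointwise bound.* We claim that $\|\boldsymbol\Gamma-\mathbf C\|\le Ac_1^3/\sqrt N$ for every $\mathbf J$. If $8c_1^2>\|\mathbf C\|^2$, then $c_1^2>N/8$, and the claim follows from $\|\boldsymbol\Gamma-\mathbf C\|\le2N$.

Otherwise, let $\varphi(\tau)=e^{-\mathrm i\tau N}\prod_j(1-2\mathrm i\tau c_j)^{-1/2}$. Concavity of the logarithm gives

$$|\varphi|\le(1+4\tau^2c_1^2)^{-\|\mathbf C\|^2/4c_1^2}\le(1+\tau^2\|\mathbf C\|^2/2)^{-2}.$$

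Since $\int\varphi=2\pi f(N)$, Eq. (A2) implies $I:=\int\tau^2|\varphi|\big/\!\int\varphi\le A/N$. By Fourier inversion, the eigenvalues of $\boldsymbol\Gamma$ in the eigenbasis of $\mathbf C$ are

$$\Gamma_j=c_j\,\frac{\int\varphi\,(1-2\mathrm i\tau c_j)^{-1}}{\int\varphi}=c_j+\eta\,c_j^2+\epsilon_j,\qquad|\epsilon_j|\le4c_j^3I,$$

where $\eta$ does not depend on $j$. Both matrices have trace $N$, so $|\eta|\le4c_1I$. Hence $|\Gamma_j-c_j|\le Ac_1^3/N$, and the claim follows.

*Moments of $\mathbf C$.* For $k\ge1$, integration by parts gives

$$\mathbb E_\psi\Big[\frac N{2v}\operatorname{tr}(\mathbf J-\boldsymbol\Theta)\mathbf C^k+\frac p2\operatorname{tr}\mathbf C^{k+1}\Big]=\mathbb E_\psi\operatorname{div}\mathbf C^k.$$

The multiplier $\lambda$ of Eq. (A1) increases with each eigenvalue of $\mathbf J$. Therefore

$$\operatorname{div}\mathbf C^k\le\frac12\sum_{l=1}^k\operatorname{tr}\mathbf C^l\operatorname{tr}\mathbf C^{k+1-l}+\frac k2\operatorname{tr}\mathbf C^{k+1}\le kN\operatorname{tr}\mathbf C^k,$$

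where we used the log-convexity of $l\mapsto\operatorname{tr}\mathbf C^l$ and $\operatorname{tr}\mathbf C=N$.

Next, $\mathbf J=\lambda-\mathbf C^{-1}$, with $\lambda\ge1+\operatorname{tr}\mathbf J/N$ and $\operatorname{tr}\mathbf C^{k-1}\le\operatorname{tr}\mathbf C^k$. It follows that

$$\operatorname{tr}(\mathbf J-\boldsymbol\Theta)\mathbf C^k\ge\big(\operatorname{tr}\mathbf J/N-\max_i\theta_i\big)\operatorname{tr}\mathbf C^k.$$

The matrix $\mathbf C$ depends only on the traceless part of $\mathbf J$, and $\psi(\mathbf J+t\mathbf I)=\psi(\mathbf J)+Nt/2$. Under $P_\psi$, the trace of $\mathbf J$ is thus independent of $\mathbf C$, with mean $\operatorname{tr}\boldsymbol\Theta-vp$. Collecting these bounds gives $\mathbb E_\psi\operatorname{tr}\mathbf C^{k+1}\le A_k\,\mathbb E_\psi\operatorname{tr}\mathbf C^k$.

In particular, $\mathbb E_\psi c_1^6\le(\mathbb E_\psi\operatorname{tr}\mathbf C^{12})^{1/2}=O(\sqrt N)$. The right side of Eq. (F1) is then $O(N^{-1/2})$, which completes the proof of Eq. (11).

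### Posterior predictive

Take $m=1$ in Eq. (12), write $\boldsymbol\Theta_t=\boldsymbol\Theta+t\,\mathbf e\mathbf e^\top$, and split the difference of the two $U$'s into two parts.

First, Eq. (11) holds uniformly for $(\boldsymbol\Theta_t,p+1)$ with $0\le t\le v$. These ensembles have the same limiting spectrum and the same limiting $p/N$ as the original one, hence the same limiting $h$. Integrating $\nabla U$ gives

$$U(\boldsymbol\Theta_v,p+1)-U(\boldsymbol\Theta,p+1)=-\frac N{2v}\int_0^v\mathbf e^\top h(\boldsymbol\Theta_t)\,\mathbf e\;\mathrm dt+o(N).$$

Second, $U/N^2$ is convex in $p/N$ and converges to a differentiable limit. Its difference quotients therefore converge to the derivative of that limit, which gives $U(\boldsymbol\Theta,p+1)-U(\boldsymbol\Theta,p)=-N\ell+o(N)$. Adding the two parts proves Eq. (13).
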